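# The Dirichlet Riesz inequality on exterior domains for $p\ge n$: a short proof by an index count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang and Yang proved that on an exterior $C^1$ domain, for $p>2$ and $p\ge n$, the quantities $\|\nabla f\|_p$ and $\|L_D^{1/2}f\|_p$ are equivalent modulo an explicit one-dimensional kernel. We give a short proof of their full theorem. On $\mathbb R^n$ the operator $L$ has Fredholm index one, and imposing the boundary condition produces only a compact error. A flux identity shows that the exterior kernel has dimension at most one. These facts force both the estimate and the existence of a nonzero kernel element, in all dimensions at once.

## 1. The theorem

Let $n\ge2$, and let $\Omega\subset\mathbb R^n$ be a connected open set with $C^1$ boundary and nonempty compact complement $K$. Let $A$ be a real, symmetric, bounded, uniformly elliptic matrix on $\mathbb R^n$. Assume that either $A\in\mathrm{CMO}(\mathbb R^n)$, the closure of $C_c^\infty$ in BMO, or $A\in\mathrm{VMO}(\mathbb R^n)$ and, for some $\delta>0$,
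$$
\frac1{|B(x,r)|}\int_{B(x,r)}|A-I|\le Cr^{-\delta}\qquad(x\in\mathbb R^n,\ r>1).\tag{GD}
$$

Put $a(u,v)=\int A\nabla u\cdot\nabla v$, and let $Lu=-\operatorname{div}(A\nabla u)$ be the distribution $v\mapsto a(u,v)$. Let $L_D$ be the self-adjoint operator of the form $a$ on $W_0^{1,2}(\Omega)$. On the homogeneous space $\dot W_0^{1,p}(\Omega)$, the symbol $L_D^{1/2}$ denotes the continuous extension from $C_c^\infty(\Omega)$. Lemma 4 shows that this extension exists.

**Theorem** (Jiang–Yang [JY, Theorem 1.3]). *Let $2<p<\infty$ and $p\ge n$. Put*
$$
\mathcal H=\{\phi\in\dot W_0^{1,p}(\Omega):L\phi=0\text{ in }\Omega\}.
$$

*(i) The kernel of $L_D^{1/2}$ in $\dot W_0^{1,p}(\Omega)$ is $\mathcal H$, and $\dim\mathcal H=1$.*

- *If $n\ge3$, then $\mathcal H=\mathbb R(u_0-1)$. Here $u_0$ is the unique solution in $\dot W^{1,2}(\Omega)\cap\dot W^{1,p}(\Omega)$ of $Lu_0=0$ in $\Omega$, $u_0=1$ on $\partial\Omega$.*
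- *If $n=2$, then $\mathcal H=\mathbb R(u_0-u_1)$. Here $u_1\in\dot W^{1,p}(\mathbb R^2)$ solves $Lu_1=\sigma$, where $\sigma$ is arclength on $\partial\Omega$ normalized to mass one, and $u_0$ is the unique solution in $\dot W^{1,2}(\Omega)\cap\dot W^{1,p}(\Omega)$ of $Lu_0=0$ in $\Omega$, $u_0=u_1$ on $\partial\Omega$.*

*(ii) For all $f\in\dot W_0^{1,p}(\Omega)$,*
$$
\inf_{\phi\in\mathcal H}\|\nabla(f-\phi)\|_p\simeq\|L_D^{1/2}f\|_p=\inf_{\phi\in\mathcal H}\|L_D^{1/2}(f-\phi)\|_p .
$$

### Previous work

Hassell and Sikora [HS] showed that $\nabla L_D^{-1/2}$ is unbounded for these $p$, even for the Laplacian outside a ball. Boundedness for $p<n$ was proved by Killip, Visan and Zhang [KVZ] for the Laplacian outside a smooth convex obstacle, and by Jiang and Lin [JL2] in the present setting.

The only proof of the Theorem that I know is the one in [JY]. It adapts the work of Amrouche, Girault and Giroire [AGG] on the Laplacian. More recently, He [H1] treated the Dirichlet range $p<n$ by a Fredholm gluing argument, in which the index is transported from $p=2$ by interpolation. In [H2] he proved analogous corrected inequalities on complete manifolds with ends.

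### What is new

The contribution is the proof. The argument of [JY] has four main stages:

1. exterior solvability in $\dot W_0^{1,2}\cap\dot W_0^{1,p}$ for compactly supported data, by a bootstrap in the exponent;
2. solvability for general data, through three auxiliary Dirichlet problems and fractional trace spaces;
3. classification of $\mathcal H$ through conormal derivatives, separately for $n=2$ and $n\ge3$;
4. identification of $\ker L_D^{1/2}$, using weighted gradient estimates for the heat kernel.

Here a flux identity and one index count replace stages 1–3 (Lemma 2 and Proposition 3). A two-sided duality estimate (Lemma 4) makes stage 4 unnecessary. The formulas for the generator are read off at the end. There is no bootstrap, interpolation of indices, fractional trace space or heat kernel gradient estimate.

Several ingredients are known ideas. Cut-off parametrices with compact error are classical in exterior problems. The passage from compactly supported data to finite energy appears in [AGG, JY]. The duality between the square root and the weak equation is used in [AC, S, JY].

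## 2. Conventions and quoted results

All functions are real. Put $q=p/(p-1)$, so that $q<2\le n$. Fix an open ball $B\supset K$ and a function $\eta\in C_c^\infty(B)$ equal to $1$ near $K$. Put $O=B\cap\Omega$. Functions with zero boundary values are extended by zero.

For $1<s<\infty$, let $\dot W^{1,s}$ and $\dot W_0^{1,s}(\Omega)$ be the completions of $C_c^\infty(\mathbb R^n)$ and $C_c^\infty(\Omega)$ in the norm $\|\nabla u\|_s+\|u\|_{L^s(B)}$. Let $\dot W^{1,s}(\Omega)$ consist of the restrictions to $\Omega$ of elements of $\dot W^{1,s}$. These are the spaces of [JY], realized as spaces of functions. We do not factor out constants. We use three standard facts.

**(S1)** If $\nabla u\in L^r\cap L^s(\mathbb R^n)$, then $\nabla u$ is a limit, in both norms at once, of gradients of test functions. To see this, subtract the mean of $u$ over $\{k<|x|<2k\}$, cut off in that annulus, and mollify.

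**(S2)** If $\nabla u\in L^s(\mathbb R^n)$, then $u-c\in\dot W^{1,s}$ for some constant $c$. For $s\ge n$, logarithmic cut-offs show that $\dot W^{1,s}$ contains the constants. For $s<n$, Sobolev's inequality shows that $\dot W^{1,s}\subset L^{ns/(n-s)}$ and that $\|\nabla u\|_s$ is an equivalent norm.

**(S3)** We have $\dot W_0^{1,s}(\Omega)=\{u\in\dot W^{1,s}:u=0\text{ a.e. on }K\}$. For such $u$, $\eta u\in W_0^{1,s}(O)$. By Poincaré's inequality, $\|\nabla u\|_s$ is an equivalent norm on this space.

Write
$$
X=\dot W_0^{1,p}(\Omega),\qquad Y=(\dot W^{1,q})^*,\qquad Y_\Omega=(\dot W_0^{1,q}(\Omega))^*.
$$
By Hölder's inequality, $L:\dot W^{1,p}\to Y$ and $L:X\to Y_\Omega$ are bounded. By Hahn–Banach, restriction $Y\to Y_\Omega$ is onto, and every element of $Y$ has the form $-\operatorname{div}F$ with $F\in L^p$.

We quote four results. All of them precede [JY], and the proof there also rests on them.

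**(A) Whole space.** For $F\in L^2(\mathbb R^n)^n$ put $\Pi F=\nabla w$, where $\nabla w\in L^2$ and $Lw=-\operatorname{div}F$. Then $\Pi$ extends boundedly to $L^p$ and $L^q$. For CMO coefficients this is [IS, Theorem 1]. Under (GD), it follows from $\Pi=(\nabla L^{-1/2})(\nabla L^{-1/2})^*$ and the boundedness of $\nabla L^{-1/2}$ on $L^s(\mathbb R^n)$ for $1<s<\infty$; see [JL1] and [JL2, Section 5].

**(B) Bounded domain.** Since $O$ is a bounded $C^1$ domain and $A\in\mathrm{VMO}$, the map $L:W_0^{1,p}(O)\to W^{-1,p}(O)$ is an isomorphism [AQ, S].

**(C) Riesz inequality below 2.** For $v\in W_0^{1,2}(\Omega)$, $\|\nabla v\|_q\lesssim\|L_D^{1/2}v\|_q$. This needs no regularity of $A$ or $\Omega$ [DM, Si].

**(D) Reverse inequality below 2.** For $v\in C_c^\infty(\Omega)$, $\|L_D^{1/2}v\|_q\lesssim\|\nabla v\|_q$ [JL2, Theorem 1.3].

Only (D) is specific to exterior domains. It is quoted without proof in [JY]. The appendix gives a short proof, so that no result about exterior domains has to be assumed.

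## 3. Proof of the Theorem

### 3.1. The kernel has dimension at most one

We first put (A) in the form we need.

**Lemma 1.** *The map $L:\dot W^{1,p}\to Y$ is onto and its kernel consists of the constants, so it is Fredholm of index one. If $u\in\dot W^{1,p}$ and $|a(u,v)|\le N\|\nabla v\|_2$ for all $v\in C_c^\infty(\mathbb R^n)$, then $\|\nabla u\|_2\lesssim N$.*

*Proof.* Let $F\in L^p$. By approximation, $\Pi F$ is a gradient $\nabla w\in L^p$ with $Lw=-\operatorname{div}F$. By (S2), $w\in\dot W^{1,p}$. Thus $L$ is onto.

For $G\in C_c^\infty(\mathbb R^n)^n$, the identity
$$
\int\nabla u\cdot G=\int A\nabla u\cdot\Pi G
$$
holds for test functions $u$. Since $\Pi G\in L^q$, it holds for all $u\in\dot W^{1,p}$. By (S1), $\Pi G$ is a limit in $L^q\cap L^2$ of gradients of test functions. Under the hypothesis of the lemma, the right side is therefore at most $N\|\Pi G\|_2\lesssim N\|G\|_2$. This proves the estimate.

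The case $N=0$ shows that only constants can lie in the kernel. They belong to $\dot W^{1,p}$ because $p\ge n$. ∎

For $u\in\dot W^{1,p}$ with $Lu=0$ in $\Omega$, define the *flux* of $u$ by $m(u)=a(u,\eta)$.

**Lemma 2.** *Let $u\in\dot W^{1,p}$ satisfy $Lu=0$ in $\Omega$.*

*(a) If $m(u)=0$ or $n\ge3$, then $\nabla u\in L^2$.*

*(b) If $u\in\mathcal H$ and $u-c\in\dot W^{1,2}$ for a constant $c$, then $a(u,u)=-c\,m(u)$.*

*Consequently $m$ is injective on $\mathcal H$, and $\dim\mathcal H\le1$.*

*Proof.* Let $v\in C_c^\infty(\mathbb R^n)$ have mean $v_B$ over $B$. Since $(1-\eta)v\in C_c^\infty(\Omega)$,
$$
a(u,v)=a(u,\eta v)=a\big(u,\eta(v-v_B)\big)+v_B\,m(u).\tag{1}
$$
By Poincaré's inequality, the first term on the right is bounded by $C\|\nabla u\|_{L^2(B)}\|\nabla v\|_2$. If $n\ge3$, then also $|v_B|\lesssim\|\nabla v\|_2$. Lemma 1 now gives (a).

In (b), the first equality in (1) extends by density to $v=u-c$. Hence $a(u,u)=a(u,\eta u)-c\,m(u)$. The term $a(u,\eta u)$ vanishes because $\eta u\in W_0^{1,2}(O)$.

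Finally, let $u\in\mathcal H$ and $m(u)=0$. Then (a), (S2) and (b) give $a(u,u)=0$, so $u=0$. ∎

### 3.2. The index count

**Proposition 3.** *The map $L:X\to Y_\Omega$ is onto, and its kernel $\mathcal H$ has dimension one.*

*Proof.* Given $w\in\dot W^{1,p}$, use (B) to find $z\in W_0^{1,p}(O)$ with $Lz=L(\eta w)$ in $O$. Put $h=\eta w-z$. The map $w\mapsto h$ is linear and bounded from $\dot W^{1,p}$ to $W_0^{1,p}(B)$, and
$$
h=w\ \text{ on }K,\qquad Lh=0\ \text{ in }O.
$$
Define
$$
Jw=w-\eta h,\qquad Sw=-\operatorname{div}(hA\nabla\eta)-A\nabla h\cdot\nabla\eta,\qquad T=L-S.
$$
By (S3), $Jw\in X$. The product rule $L(\eta h)=\eta Lh+Sw$ gives
$$
L(Jw)=Tw-\eta Lh\ \text{ in }\mathbb R^n,\qquad\text{and so}\qquad L(Jw)=Tw\ \text{ in }\Omega.\tag{2}
$$

*The operator $S:\dot W^{1,p}\to Y$ is compact.* For its first term, use the compact embedding $W_0^{1,p}(B)\subset L^p(B)$. For its second term, note that the inclusion $L^p(B)\to Y$ is the adjoint of the restriction $\dot W^{1,q}\to L^q(B)$, which is compact by Rellich's theorem. By Lemma 1, $T:\dot W^{1,p}\to Y$ is therefore Fredholm of index one.

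*The map $J$ sends $\ker T$ injectively into $\mathcal H$.* The inclusion $J(\ker T)\subset\mathcal H$ follows from (2). Suppose that $Tw=0$ and $Jw=0$. Then (2) gives $\eta Lh=0$. Thus $Lh=0$ near $K$ as well as in $O$, hence in all of $B$. Since $h\in W_0^{1,2}(B)$, we get $h=0$, and so $w=Jw+\eta h=0$.

Combining these facts with Lemma 2, we obtain
$$
1+\operatorname{codim}\operatorname{ran}T=\dim\ker T\le\dim\mathcal H\le1 .
$$
Hence $\dim\mathcal H=1$ and $T$ is onto. Since restriction $Y\to Y_\Omega$ is onto, (2) shows that $L:X\to Y_\Omega$ is onto. ∎

### 3.3. The square root

**Lemma 4.** *The operator $L_D^{1/2}$ extends from $C_c^\infty(\Omega)$ to a bounded map $X\to L^p(\Omega)$, and*
$$
\|L_D^{1/2}f\|_p\simeq\|Lf\|_{Y_\Omega}\qquad(f\in X).\tag{3}
$$

*Proof.* Since $L:X\to Y_\Omega$ is bounded, it suffices to prove (3) for $f\in C_c^\infty(\Omega)$. For $v\in C_c^\infty(\Omega)$, (D) gives
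$$
|a(f,v)|=|\langle L_D^{1/2}f,L_D^{1/2}v\rangle|\lesssim\|L_D^{1/2}f\|_p\|\nabla v\|_q .
$$
Thus $\|Lf\|_{Y_\Omega}\lesssim\|L_D^{1/2}f\|_p$.

For the converse, let $g\in C_c^\infty(\Omega)$ and $t>0$. Put
$$
v_t=L_D^{-1/2}(1-e^{-tL_D})g .
$$
By the spectral theorem, $v_t\in W_0^{1,2}(\Omega)$. By (C) and the $L^q$-contractivity of the semigroup, $\|\nabla v_t\|_q\lesssim\|g\|_q$ uniformly in $t$. By (S2), $v_t-c\in\dot W^{1,q}\subset L^{nq/(n-q)}$ for some constant $c$. Since $v_t\in L^2$, we have $c=0$. So $v_t\in\dot W_0^{1,q}(\Omega)$ by (S3), and
$$
|\langle L_D^{1/2}f,\,g-e^{-tL_D}g\rangle|=|a(f,v_t)|\lesssim\|Lf\|_{Y_\Omega}\|g\|_q .
$$
The operator $L_D$ is injective on $L^2(\Omega)$, so $e^{-tL_D}g\to0$ in $L^2$ as $t\to\infty$. Let $t\to\infty$ and take the supremum over $\|g\|_q\le1$. ∎

### 3.4. Conclusion

By (3), the kernel of $L_D^{1/2}$ in $X$ is $\mathcal H$. By Proposition 3 and the open mapping theorem, $L:X/\mathcal H\to Y_\Omega$ is an isomorphism. Therefore
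$$
\inf_{\phi\in\mathcal H}\|\nabla(f-\phi)\|_p\simeq\|Lf\|_{Y_\Omega}\simeq\|L_D^{1/2}f\|_p .
$$
Since $L_D^{1/2}(f-\phi)=L_D^{1/2}f$ for $\phi\in\mathcal H$, this proves (ii).

It remains to read off the formulas in (i). By Proposition 3 and Lemma 2, $\mathcal H=\mathbb R\phi$ for a function $\phi$ with $m(\phi)=1$.

*The case $n\ge3$.* By Lemma 2(a) and (S2), $\phi-c\in\dot W^{1,2}$ for some constant $c$. By Lemma 2(b), $c=-a(\phi,\phi)\ne0$. The function $u_0=1-\phi/c$ lies in $\dot W^{1,2}\cap\dot W^{1,p}$, solves $Lu_0=0$ in $\Omega$, and equals $1$ on $\partial\Omega$. Also $\phi=-c(u_0-1)$.

*The case $n=2$.* The trace inequality $\|v\|_{L^1(\partial\Omega)}\lesssim\|v\|_{W^{1,q}(B)}$ shows that $\sigma\in Y$. By Lemma 1, $Lu_1=\sigma$ has a solution $u_1\in\dot W^{1,p}$. Any such solution has $m(u_1)=\int\eta\,d\sigma=1$. Then $u_0=u_1-\phi$ solves $Lu_0=0$ in $\Omega$, equals $u_1$ on $\partial\Omega$, and has flux zero. By Lemma 2(a) and (S2), $u_0\in\dot W^{1,2}\cap\dot W^{1,p}$. Also $\phi=-(u_0-u_1)$.

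In both cases $u_0$ is unique. The difference $u$ of two solutions lies in $\dot W_0^{1,2}(\Omega)$ by (S3), and $Lu=0$ in $\Omega$. Hence $a(u,u)=0$ and $u=0$. The Theorem is proved. ∎

**Remark.** The regularity of $A$ and the $C^1$ hypothesis entered only through (A) and (B). Since $\Pi$ is self-adjoint, its $L^q$ bound follows from its $L^p$ bound. The Theorem therefore holds on any exterior Lipschitz domain, for any real symmetric bounded uniformly elliptic $A$, whenever (A) and (B) hold at the given exponent $p$. This includes the more general statements [JY, Theorem 2.4 and Proposition 3.3].

## Appendix. A direct proof of (D)

As in [KVZ, JL2], we compare $L_D^{1/2}$ with the whole-space square root $L^{1/2}$ and use Hardy's inequality. We use resolvents in place of their Littlewood–Paley square functions.

Let $v,g\in C_c^\infty(\Omega)$ and $d(y)=\operatorname{dist}(y,K)$. We have
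$$
\|L^{1/2}v\|_{L^q(\mathbb R^n)}\lesssim\|\nabla v\|_q,\qquad\|v/d\|_q\lesssim\|\nabla v\|_q.\tag{4}
$$
The first is the whole-space reverse inequality for real coefficients [AT, Chapter 4]. For the second, apply Hardy's inequality on the bounded Lipschitz domain $O$ to $\eta v$. On the support of $1-\eta$, use $d(y)\gtrsim|y|$ and the classical inequality $\|v/|y|\|_q\lesssim\|\nabla v\|_q$, which holds because $q<n$.

Put $w_t=(1+t^2L)^{-1}g-(1+t^2L_D)^{-1}g$. The formula $\sqrt\lambda=\frac2\pi\int_0^\infty\big(1-(1+t^2\lambda)^{-1}\big)t^{-2}\,dt$ gives
$$
\langle L_D^{1/2}v-L^{1/2}v,\,g\rangle=\frac2\pi\int_0^\infty\langle v,w_t\rangle\,\frac{dt}{t^2}.\tag{5}
$$
Both heat kernels satisfy Aronson's Gaussian upper bound, and each resolvent is an average of its semigroup. Hence $|w_t|\lesssim Mg$, where $M$ is the Hardy–Littlewood maximal operator.

Moreover, $w_t+t^2Lw_t=0$ in $\Omega$. Fix $y\in\Omega$, and put $r=d(y)$ and $Q=B(y,r)$. Choose $\chi\in C_c^\infty(Q)$ with $\chi=1$ on $\frac12Q$ and $|\nabla\chi|\lesssim1/r$. Testing the equation with $\chi^4w_t$ and absorbing the gradient term gives
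$$
\int\chi^4w_t^2\lesssim\frac{t^2}{r^2}\int\chi^2w_t^2\le\frac{t^2}{r^2}\,\|\chi^2w_t\|_2\,\|w_t\|_{L^2(Q)}.
$$
Thus $\|w_t\|_{L^2(Q/2)}\lesssim\min(1,t^2/r^2)\,\|w_t\|_{L^2(Q)}$. The function $|w_t|$ is a weak subsolution of $L$ in $Q$, so Moser's local bound [GT, Theorem 8.17] yields
$$
|w_t(y)|\lesssim\min\big(1,t^2/d(y)^2\big)\,G(y),\qquad G=\big(M[(Mg)^2]\big)^{1/2}.
$$
Now $\int_0^\infty\min(1,t^2/d^2)\,t^{-2}\,dt=2/d$, and $\|G\|_p\lesssim\|g\|_p$ because $p>2$. So the absolute value of (5) is at most $C\|v/d\|_q\|g\|_p$. Together with (4), this proves (D). ∎
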